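\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\col}{col}
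\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Equational theories of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin-Pizarro and Ziegler proved the equationality of belles paires of algebraically closed fields and of separably closed fields. We show that a complete theory without the finite cover property is equational if and only if the theory of its belles paires is. The assumption on the finite cover property cannot be dropped. We also show that an algebraically closed field with a predicate for an arbitrary infinite subfield, possibly with additional structure, is equational if and only if the subfield is. This follows from a result on quantifier-free formulae which holds in every field and also covers separably closed and separably differentially closed fields. Finally, Noetherianity passes from the subfield to the pair, provided that polynomial maps are continuous.
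\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A partitioned formula $\phi(x;y)$ is called an \emph{equation} of a complete theory $T$ if no model of $T$ has an infinite strictly descending chain of finite intersections of instances $\phi(x,b)$. If the equations generate all partitioned formulae under Boolean operations, then $T$ is \emph{equational}. Equational theories are stable \cite{PS84}, but the converse fails (see \cite{MPZtc}).

Martin-Pizarro and Ziegler \cite{MPZ} proved that two theories of fields are equational: that of proper pairs of algebraically closed fields, and that of separably closed fields of any imperfection degree. They later strengthened the first result \cite{MPZn}: proper pairs of algebraically closed fields are \emph{Noetherian}, meaning that the chain condition holds for a whole generating family of equations at once.

Pairs of algebraically closed fields belong to two general constructions. They are the \emph{belles paires} of the theory $\mathsf{ACF}_p$, and Poizat \cite{Po83} showed that belles paires of any theory without the finite cover property are stable. They are also algebraically closed fields with a distinguished subfield. For such structures, d'Elb\'ee, Kaplan and Neuhauser \cite{DKN} showed that stability, simplicity, NIP and NSOP$_1$ pass from the subfield to the pair. To our knowledge, neither construction was known to preserve equationality. We prove that both do.

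\begin{thmA}[Corollary \ref{C:belles}]
A complete theory without the finite cover property is equational if and only if the theory of its belles paires is equational.
\end{thmA}

The hypothesis cannot be removed: there is an equational theory whose belles paires are unstable (Example \ref{E:fcp}). What remains true in general is that, in every elementary pair of models of an equational theory, each bounded formula is a Boolean combination of equations (Theorem \ref{T:bounded}).

\begin{thmB}[Theorem \ref{T:acft}]
Let $K$ be an algebraically closed field and $\EE$ any expansion of an infinite subfield of $K$. The pair $(K,\EE)$ has an equational theory if and only if $\EE$ does.
\end{thmB}

Theorem B comes from a statement which needs no assumption on $K$. In a field equipped with derivations, with the $\lambda$-functions of any number of infinite subfields and with equational structures on these subfields, every quantifier-free formula is a Boolean combination of equations (Theorem \ref{T:qf}). This contains both results of \cite{MPZ}, as well as Srour's theorem on differentially closed fields of positive characteristic, which is reproved in \cite{MPZ}. It also yields the equationality of the separably differentially closed fields of Ino and Le\'on S\'anchez \cite{IL}.

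\begin{thmC}[Theorem \ref{T:noeth}]
In the setting of Theorem B, suppose that $\EE$ is Noetherian with respect to a family of formulae for which polynomial maps are continuous. Then the same holds for $(K,\EE)$.
\end{thmC}

For a pure algebraically closed subfield, this is the main theorem of \cite{MPZn}. Theorem C can be iterated, so finite chains of algebraically closed fields are Noetherian in every characteristic. We do not know whether the continuity assumption is needed, nor whether Theorem A has a Noetherian analogue.

The proof of Theorem A, in Section \ref{S:belles}, is short. It describes a tuple by a Morley sequence of its type over the predicate. This description appears in Ben Yaacov's \emph{Morley classes} \cite{BY04}, and our observation is that it turns equations into equations. Theorem B needs a different argument, since the subfield is not an elementary substructure. In Section \ref{S:fields} we show that the hulls introduced in \cite{MPZ} factor, along indiscernible sequences, through matrices of bounded size over the subfield. In Section \ref{S:qf} we average the equations of the subfield over a general linear group, so that they no longer depend on the factorisation. Sections \ref{S:acft} and \ref{S:noeth} contain the proofs of Theorems B and C.

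\section{Equations and steady sequences}

Throughout, $\UU$ is a monster model of the complete theory under consideration. We choose it saturated or special, so that $\emptyset$-definable structures in $\UU$ are again saturated and strongly homogeneous for small sets. Formulae have no parameters unless we say so. The following is standard (see \cite{PS84} and \cite[Section 2]{MPZ}).

\begin{fact}\label{F:eq}
For a formula $\phi(x;y)$, the following are equivalent:
\begin{enumerate}[(a)]
\item It is an equation.
\item If $(a_i,b_i)_{i\in\N}$ is any sequence with $\models\phi(a_i,b_j)$ for all $i<j$, then $\models\phi(a_i,b_i)$ for some $i$.
\item If $(a_i,b_i)_{i\in\N}$ is indiscernible and $\models\phi(a_0,b_1)$, then $\models\phi(a_0,b_0)$.
\end{enumerate}
Equations are closed under finite conjunctions and disjunctions. In a $\emptyset$-definable field, the formula $p(x;y)\doteq0$ is an equation for every polynomial $p$ over $\Z$.
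\end{fact}

\begin{definition}
Fix a partition $(x;y)$. A formula is \emph{constructible} if it is equivalent to a Boolean combination of equations. Given a finite set $\Delta$ of formulae, a sequence $(a_i,b_i)_{i\in\N}$ is \emph{$\Delta$-steady} if it is indiscernible and
\[\models\delta(a_0,b_1)\leftrightarrow\delta(a_0,b_0)\quad\text{for all $\delta$ in $\Delta$.}\]
\end{definition}

Along such a sequence, the truth value of $\delta(a_i,b_j)$ is the same for all $i\le j$.

\begin{lemma}\label{L:steady}
Let $\Delta$ be a finite set of constructible formulae. If $\psi(a_0,b_1)$ implies $\psi(a_0,b_0)$ for every $\Delta$-steady sequence, then $\psi$ is constructible.
\end{lemma}

\begin{proof}
Replacing each member of $\Delta$ by the equations from which it is built, we may assume that $\Delta$ consists of equations. For $S\subset\Delta$, set
\[\alpha_S=\bigwedge_{\delta\in S}\delta,\qquad\beta_S=\bigvee_{\delta\in\Delta\setminus S}\delta,\qquad\psi_S=\alpha_S\land(\beta_S\lor\psi).\]
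Since $\psi$ is equivalent to $\bigvee_S(\psi_S\land\neg\beta_S)$, it is enough to see that $\psi_S$ is an equation. Consider an indiscernible sequence with $\psi_S(a_0,b_1)$. Then $\alpha_S(a_0,b_0)$ holds. If $\beta_S(a_0,b_0)$ holds as well, we are done. Otherwise the equation $\beta_S$ also fails at $(a_0,b_1)$. In this case the sequence is $\Delta$-steady and $\psi(a_0,b_1)$ holds, and therefore so does $\psi(a_0,b_0)$.
\end{proof}

\begin{remark}\label{R:ramsey}
Suppose that $(a_i,b_i)_{i\in\N}$ is indiscernible, and that we have chosen tuples $c_i$ of a fixed length subject to first-order conditions, each holding either for all $i$ or for all pairs $i<j$. Then we may assume that $(a_i,b_i,c_i)_{i\in\N}$ is indiscernible. Indeed, extract an indiscernible sequence by Ramsey's Theorem and compactness, and move it back onto $(a_i,b_i)_{i\in\N}$ by an automorphism.
\end{remark}

\section{Equationality of belles paires}\label{S:belles}

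In this section, $T$ is a complete stable $\LL$-theory with monster model $\UU$. An \emph{elementary pair} $(N,P)$ consists of models $P\preceq N\preceq\UU$, viewed in the language $\LL\cup\{P\}$. It is a \emph{belle paire} if $P$ is $|T|^+$-saturated and $N$ realises every $\LL$-type over $P\cup a$, for every finite tuple $a$ in $N$. All belles paires have the same theory $T_P$ \cite{Po83}.

A formula is \emph{bounded} if it is built from $\LL$-formulae by connectives and quantifiers ranging over $P$. It can then be written as $Qz\in P\;\psi(x,z)$, with $\psi$ an $\LL$-formula and $Q$ a string of quantifiers.

\begin{fact}[{\cite[Proposition 2.1]{CZ}}]\label{F:CZ}
If $T$ does not have the finite cover property, then every formula is equivalent modulo $T_P$ to a bounded formula.
\end{fact}

Given a tuple $a$ in an elementary pair $(N,P)$, we denote by $a^1,a^2,\dotsc$ a Morley sequence in $\UU$ of the $\LL$-type $\tp(a/P)$. As $P$ is a model, the type of this sequence over $P$ is uniquely determined.

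\begin{lemma}\label{L:sharp}\leavevmode
\begin{enumerate}
\item For every $\LL$-formula $\phi(x^1,\dots,x^n)$ there is a bounded formula $\phi^\sharp(x)$ such that, in every elementary pair,
\[(N,P)\models\phi^\sharp(a)\iff\UU\models\phi(a^1,\dots,a^n).\]
\item Every bounded formula is equivalent, in all elementary pairs, to some $\phi^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we allow additional variables $z$. By induction on $n$, we find a bounded formula $\phi^\sharp(x,z)$ such that $\phi^\sharp(a,c)$ is equivalent to $\phi(a^1,\dots,a^n,c)$ whenever $c$ lies in $P$. For $n=1$, take $\phi$ itself.

Now consider $\phi(u,x^{n+1},z)$, with $u=(x^1,\dots,x^n)$. Types in a stable theory are uniformly definable. Hence there is an $\LL$-formula $\theta(u,z,w)$ such that, for every pair and every $a$, some $d$ in $P$ satisfies
\[\eta(a,d)\;=\;\forall u,z'\in P\;\bigl(\phi(u,a,z')\leftrightarrow\theta(u,z',d)\bigr).\]
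For any such $d$, the formula $\theta(u,z,d)$ is the $\phi$-definition of $\tp(a/P)$. Since $a^{n+1}$ realises the non-forking extension of this type to $Pa^1\dots a^n$, we have that $\phi(a^1,\dots,a^{n+1},c)$ is equivalent to $\theta(a^1,\dots,a^n,c,d)$. So we may set
\[\phi^\sharp(x,z)\;=\;\exists w\in P\;\bigl(\eta(x,w)\land\theta^\sharp(x,z,w)\bigr).\]

For (2), consider $Qz\in P\;\psi(x,z)$. By stability, there is some $k$ such that, along any indiscernible sequence, an instance $\psi(x,c)$ either holds at most $k$ times or fails at most $k$ times. Let $\mu(x^1,\dots,x^{2k+1},z)$ state that the majority of the $\psi(x^l,z)$ hold. The average type of a Morley sequence is the non-forking extension. Therefore $\mu(a^1,\dots,a^{2k+1},z)$ is equivalent in $\UU$ to the $\psi$-definition $\vartheta(z)$ of $\tp(a/P)$, which has parameters in $P$. As $P\preceq\UU$,
\begin{align*}
(N,P)\models Qz\in P\;\psi(a,z)&\iff P\models Qz\,\vartheta(z)\\
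&\iff\UU\models Qz\,\mu(a^1,\dots,a^{2k+1},z).
\end{align*}
Thus $\phi=Qz\,\mu$ is as required.
\end{proof}

For example, the formula $(x^1\doteq x^2)^\sharp$ defines $P$. Note that $\phi\mapsto\phi^\sharp$ commutes with Boolean operations. We now apply the construction to a partitioned tuple of variables $(x,y)$.

\begin{prop}\label{P:sharp}
If $\phi(x^1,\dots,x^n;y^1,\dots,y^n)$ is an equation of $T$, then $\phi^\sharp(x;y)$ is an equation in the theory of every elementary pair.
\end{prop}

\begin{proof}
Let $(a_i,b_i)_{i\in\N}$ be a sequence in an elementary pair $(N,P)$ such that $\phi^\sharp(a_i,b_j)$ holds for all $i<j$. Regard the whole sequence as one infinite tuple, and choose a Morley sequence
\[(a_i^1,b_i^1)_{i\in\N},\ \dots,\ (a_i^n,b_i^n)_{i\in\N}\]
of its $\LL$-type over $P$. For any $i$ and $j$, the tuples $(a_i^1,b_j^1),\dots,(a_i^n,b_j^n)$ are independent realisations of $\tp(a_i,b_j/P)$. Setting $\bar a_i=(a_i^1,\dots,a_i^n)$ and $\bar b_j=(b_j^1,\dots,b_j^n)$, we obtain
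\[(N,P)\models\phi^\sharp(a_i,b_j)\iff\UU\models\phi(\bar a_i,\bar b_j).\]
By Fact \ref{F:eq}(b), the right-hand side holds for some $i=j$. Hence $\phi^\sharp$ satisfies condition (b) as well.
\end{proof}

\begin{theorem}\label{T:bounded}
If $T$ is equational, then in every elementary pair of models of $T$, each bounded formula $\chi(x;y)$ is equivalent to a Boolean combination of bounded equations.
\end{theorem}

\begin{proof}
By Lemma \ref{L:sharp}, write $\chi$ as $\phi^\sharp$. The formula $\phi(x^1,\dots,x^n;y^1,\dots,y^n)$ is a Boolean combination of equations $\phi_l$ of $T$. So $\chi$ is the same Boolean combination of the $\phi_l^\sharp$, which are equations by Proposition \ref{P:sharp}.
\end{proof}

\begin{cor}\label{C:belles}
Suppose that $T$ does not have the finite cover property. Then $T_P$ is equational if and only if $T$ is.
\end{cor}

\begin{proof}
If $T$ is equational, apply Fact \ref{F:CZ} and Theorem \ref{T:bounded}. Conversely, write a given $\LL$-formula as a Boolean combination of equations of $T_P$, which we may take to be bounded. On tuples from $P$, a bounded formula agrees with the $\LL$-formula obtained by dropping the restriction on its quantifiers. The $\LL$-formulae so obtained are equations of $T$: in a sufficiently saturated model of $T_P$, the predicate is a sufficiently saturated model of $T$, and it inherits the chain condition.
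\end{proof}

Besides algebraically closed fields, the corollary applies for instance to differentially closed fields of characteristic $0$ and to separably closed fields of finite imperfection degree. These are equational (see \cite{MPZ}) and do not have the finite cover property (see \cite{MMP}).

The next example uses Poizat's observation \cite{Po83} that a belle paire detects whether a definable set is finite.

\begin{example}\label{E:fcp}
There is an equational theory $T$ such that $T_P$ is unstable.
\end{example}

\begin{proof}
Let $M$ be the disjoint union of sets $C_{ij}$, for $i,j$ in $\N$, where $C_{ij}$ has $i+j+1$ elements if $i\le j$ and is infinite otherwise. Equip $M$ with predicates for the rows $A_i=\bigcup_jC_{ij}$ and for the columns $B_j=\bigcup_iC_{ij}$. Add the equivalence relations $\sim$ and $\approx$ whose classes are the rows and the columns, respectively. Let $T$ be the theory of $M$.

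In an $\aleph_0$-saturated model of $T$, each of the two relations has infinitely many unnamed classes. Only finitely many $C_{ij}$ lie below any given finite size. Hence a $\sim$-class meets an $\approx$-class in an infinite set, unless they are $A_i$ and $B_j$ with $i\le j$. It follows that finite partial isomorphisms between such models have the back-and-forth property, so $T$ eliminates quantifiers. Atomic formulae are equations for every partition, since any two instances are equal or disjoint. Thus $T$ is equational.

In a belle paire $(N,P)$, a set definable over $P$ is contained in $P$ exactly when it is finite. Choose $a_i$ in $A_i\cap P$ and $b_j$ in $B_j\cap P$. Then
\[(N,P)\models\forall z\,\bigl(z\sim a_i\land z\approx b_j\to P(z)\bigr)\iff i\le j,\]
so $T_P$ has the order property.
\end{proof}

\section{Basics on fields and hulls}\label{S:fields}

We will need the connectedness of stable fields (see \cite[Theorem 5.10]{Po87}) in the following form.

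\begin{fact}\label{F:generic}
Let $E$ be an infinite stable field, possibly with additional structure. For every $m$, the group $E^m$ has a unique generic type. This type is definable over $\emptyset$, is invariant under translations and invertible linear maps, and contains no non-trivial polynomial equation.
\end{fact}

Let $E\subset K$ be any extension of fields. For a vector or matrix $v$ over $K$, define its \emph{hull} by
\[H(v)=\{\ell(v)\mid\ell:K\to E\text{ is $E$-linear}\},\]
where $\ell$ is applied to each entry. For $v$ in $K^n$, this is the set of $E$-rational points of the $E$-hull of \cite[Section 9]{MPZ}. If $v=\sum_k\gamma_ke_k$, with $\gamma_k$ in $K$ and $e_k$ in $E^n$, then $H(v)$ is contained in the span of the $e_k$. Equality holds if the $\gamma_k$ are linearly independent over $E$. The following properties are immediate.
\begin{enumerate}[(H1)]
\item The orthogonal complement of $H(v)$ is $\Ann(v)=\{c\in E^n\mid c\cdot v=0\}$. So $\dim H(v)$ is the dimension over $E$ of the span of the entries of $v$, and $H(\gamma v)=H(v)$ for $\gamma$ in $K^\times$.
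\item For a subspace $V$ of $E^n$, the set $\{v\in K^n\mid H(v)\subset V\}$ is a $K$-subspace.
\item For $X$ in $K^{n\times m}$ and $v$ in $E^m$, we have $H(Xv)=H(X)v$.
\end{enumerate}

We write $\col(U)$ for the $E$-span of the columns of a matrix $U$ over $E$. In the next result, it is essential that $N$ does not depend on the sequence. No stability or separability is assumed.

\begin{prop}\label{P:factor}
Let $E\subset K$ be $\emptyset$-definable fields in $\UU$. For all $n,s\ge1$ there is some $N$ with the following property. Whenever $(X_i,Y_i)_{i\in\N}$ is indiscernible, with $X_i$ in $K^{n\times s}$ and $Y_i$ in $K^s$, there are $U_i$ in $E^{n\times N}$ and $V_j$ in $E^{N\times N}$ such that
\[H(X_iY_j)=\col(U_iV_j)\ \text{ for $i<j$,}\qquad H(X_iY_i)\subset\col(U_iV_i)\ \text{ for all $i$.}\]
\end{prop}

\begin{proof}
Extend the indiscernible sequence to the left by the indices $-s,\dots,-1$. For $i<j$, consider the $K$-subspace
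\begin{align*}
S_{ij}&=\{Y\in K^s\mid H(X_iY)\subset H(X_iY_j)\}\\
&=\{Y\in K^s\mid cX_iY=0\text{ for all $c$ in }\Ann(X_iY_j)\}.
\end{align*}
It contains $Y_j$ and is uniformly definable from $X_i$ and $Y_j$. For $j\ge0$, set
\[L_j=S_{-s,j}\cap\dots\cap S_{-1,j}.\]

\medskip\noindent\textbf{Claim.} If $0\le i<j$, then $L_j\subset S_{ij}$.

\smallskip\noindent\emph{Proof of Claim.} Start from $K^s$ and intersect successively with the $s+1$ spaces $S_{-s,j},\dots,S_{-1,j},S_{ij}$. The dimension cannot drop at every step. So, for some $0\le t\le s$, the intersection of the first $t$ spaces is contained in the next one. By indiscernibility, we may replace the index of that next space by $i$. This proves the Claim.

\medskip
Let $W_0$ be the $E$-span of $1$ and the entries of $X_{-s},\dots,X_{-1}$. Let $W$ be the $E$-span of all products of $s$ elements of $W_0$. Then $W$ is spanned by some $w_1,\dots,w_m$, where $m=(ns^2+1)^s$.

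Each $L_j$ is the solution space of a homogeneous linear system in $s$ unknowns with coefficients in $W_0$. By Cramer's rule, it is spanned over $K$ by vectors $Y_{j,1},\dots,Y_{j,s}$ whose non-zero entries are, up to sign, minors of the system (including the empty minor $1$). These entries lie in $W$. Expand $Y_{j,\beta}$ in terms of $w_1,\dots,w_m$, and stack the coefficient vectors into a single vector $v_{j,\beta}$ in $E^{sm}$. Then, for all $i$ and $j$,
\[X_iY_{j,\beta}=\widetilde X_i\,v_{j,\beta},\qquad\text{where }\widetilde X_i=(w_1X_i\mid\dots\mid w_mX_i)\in K^{n\times sm}.\]
Set $r=nsm$ and choose matrices $U_{i,1},\dots,U_{i,r}$ spanning $H(\widetilde X_i)\subset E^{n\times sm}$. By (H3), the space
\[H_{ij}=\sum_{\beta=1}^sH(X_iY_{j,\beta})\]
is spanned by the vectors $U_{i,\alpha}v_{j,\beta}$.

Now put $N=rsm$ and $U_i=(U_{i,1}\mid\dots\mid U_{i,r})$. Let $V_j$ be the block diagonal matrix consisting of $r$ copies of $(v_{j,1}\mid\dots\mid v_{j,s})$, filled up with zero columns. Then $H_{ij}=\col(U_iV_j)$. Since $Y_j$ lies in $L_j$, property (H2) gives $H(X_iY_j)\subset H_{ij}$ for all $i$ and $j$. For $i<j$, the Claim gives the other inclusion.
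\end{proof}

\section{Equationality of fields with \texorpdfstring{$\lambda$}{lambda}-functions}\label{S:qf}

In this section, the universe of $\UU$ is a field $K$, with arbitrary additional structure. We fix a partition $(x;y)$.

\begin{definition}
A $\emptyset$-definable function $f(x,y)$ with values in $K^n$ has \emph{finite rank} if there are a number $s$ and a finite set $\Delta$ of constructible formulae with the following property. For every $\Delta$-steady sequence $(a_i,b_i)_{i\in\N}$, there are $X_i$ in $K^{(n+1)\times s}$ and $Y_j$ in $K^s$ such that
\[X_iY_j\in K^\times\cdot\bigl(1,f(a_i,b_j)\bigr)\quad\text{for all }i\le j.\]
We call $(X_i,Y_i)_{i\in\N}$ a \emph{presentation} of $f$ of size $s$.
\end{definition}

We are free to enlarge $\Delta$, and to enlarge $s$ by adding zeros. Moreover, it is enough to have $p(u_i,v_j)$ in place of $X_iY_j$, where $p$ is a fixed tuple of polynomials over $\Z$ and the $u_i$, $v_j$ are tuples in $K$. Indeed, as in \cite[Example 2.1]{MPZ}, we can write $p(u,v)=X(u)Y(v)$, with $Y(v)$ a column of monomials.

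\begin{lemma}\label{L:rank}\leavevmode
\begin{enumerate}
\item Variables and constant symbols have finite rank. A tuple of functions has finite rank if and only if its coordinates do.
\item Scalar functions of finite rank are closed under the ring operations, under $\emptyset$-definable derivations of $K$, and under definition by cases along a constructible formula.
\item If $f$ has finite rank, then $f\doteq0$ is constructible.
\end{enumerate}
\end{lemma}

\begin{proof}
A presentation of a scalar function $f$ expresses $f(a_i,b_j)$ as a quotient $p_1(u_i,v_j)/p_0(u_i,v_j)$, for $i\le j$, with non-vanishing denominator. Passing to common denominators gives (1) and the closure under ring operations. For a derivation $\delta$, the quotient rule gives an expression of the same kind in $(u_i,\delta u_i)$ and $(v_j,\delta v_j)$. For a definition by cases, add the formula to $\Delta$, so that only one case occurs along a given steady sequence.

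For (3), we may assume that $f$ is scalar. Suppose that $f(a_0,b_1)=0$ on a $\Delta$-steady sequence. Then $p_1(u_i,v_j)=0$ for all $i<j$. By Fact \ref{F:eq}, we have $p_1(u_i,v_i)=0$ for some $i$, so $f(a_0,b_0)=0$ by indiscernibility. Now apply Lemma \ref{L:steady}.
\end{proof}

Let $E$ be an infinite $\emptyset$-definable subfield of $K$. Hulls are taken over $E$.

\begin{lemma}\label{L:hull}
Let $f$ be a function of finite rank with values in $K^n$.
\begin{enumerate}
\item For every $d$, the formula $\dim H(f(x,y))\le d$ is constructible.
\item There are a number $N$ and a finite set $\Delta$ of constructible formulae with the following property. Along every $\Delta$-steady sequence, the dimension $d$ of $H(f(a_i,b_j))$ is the same for all $i\le j$. Furthermore, there are $U_i$ in $E^{n\times N}$ and $V_j$ in $E^{N\times d}$ such that the columns of $U_iV_j$ form a basis of $H(f(a_i,b_j))$, for all $i\le j$.
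\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_0$ and $s$ witness that $f$ has finite rank, and consider a $\Delta_0$-steady sequence. By Remark \ref{R:ramsey}, there is an indiscernible presentation $(X_i,Y_i)_{i\in\N}$. Delete the first row of each $X_i$. Then $H(f(a_i,b_j))=H(X_iY_j)$ for $i\le j$, by (H1). Choose $U_i$ and $V_j$ as in Proposition \ref{P:factor}. We may assume that $(a_i,b_i,U_i,V_i)_{i\in\N}$ is indiscernible.

Let $d$ be the dimension of $H(f(a_0,b_1))$. The minors of order $d+1$ of $U_iV_j$ vanish for $i<j$. By Fact \ref{F:eq}, they also vanish for $i=j$. Hence
\[\dim H(f(a_i,b_i))\le\dim\col(U_iV_i)\le d.\]
In view of Lemma \ref{L:steady}, this proves (1).

Let $\Delta$ consist of $\Delta_0$ and the formulae in (1), for $d=0,\dots,n$. If the sequence is $\Delta$-steady, both inequalities above are equalities. So $H(f(a_i,b_j))=\col(U_iV_j)$ has dimension $d$ for all $i\le j$. For each such pair of indices, the matrices $Q$ in $E^{N\times d}$ for which $U_iV_jQ$ has rank $d$ form a non-empty Zariski open set. As $E$ is infinite and $\UU$ is saturated, some $Q$ lies in all these sets. Replace $V_j$ by $V_jQ$.
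\end{proof}

The \emph{$\lambda$-functions} of $E$ are defined as in \cite{De12}. If $z_1,\dots,z_n$ are linearly independent over $E$ and $z_0$ lies in their span, then $\lambda_n(z_0;z_1,\dots,z_n)$ is the tuple in $E^n$ of coefficients of $z_0$. Otherwise it is $0$. Note that $z$ lies in $E$ if and only if $\lambda_1(z;1)=z$.

\begin{cor}\label{C:lambda}\leavevmode
\begin{enumerate}
\item If $f_0,\dots,f_n$ have finite rank, then so does $\lambda_n(f_0;f_1,\dots,f_n)$.
\item If $f$ has finite rank and takes its values in $E^n$, then for suitable $s$ and $\Delta$ its presentations can be chosen with entries in $E$. In particular, if $\sigma:E\to K$ is a $\emptyset$-definable field embedding, then $\sigma\circ f$ has finite rank.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{L:hull}(2) to $(f_0,\dots,f_n)$. Add to $\Delta$ the constructible formula
\[\dim H(f_1,\dots,f_n)=n=\dim H(f_0,\dots,f_n).\]
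If it fails along a steady sequence, then $\lambda_n$ vanishes at $(a_i,b_j)$ for all $i\le j$. Suppose that it holds, and let $\lambda$ be the value at $(a_i,b_j)$, written as a row. The hull of $(f_0,\dots,f_n)$ at this point is the hyperplane $u_0=\sum_k\lambda_ku_k$. Therefore the matrix $U_iV_j$ consists of a first row $\rho$ above an invertible $n\times n$-block $B$, and $\rho=\lambda B$. Hence
\[\det(B)\cdot(1,\lambda)=\bigl(\det(B),\,\rho\adj(B)\bigr),\]
and the right-hand side is a fixed tuple of polynomials in $U_i$ and $V_j$.

For (2), the hull of $(1,f)$ is the line spanned by $(1,f)$. So Lemma \ref{L:hull}(2), applied to $(1,f)$, gives a presentation over $E$. Its image under $\sigma$ is a presentation of $\sigma\circ f$.
\end{proof}

It remains to handle additional structure on $E$. Equationality of this structure applies to formulae in the variables $(X;Y)$ of a presentation. However, the equations which it provides need not depend only on the point presented. We correct this by moving the presentation generically.

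\begin{prop}\label{P:average}
Let $\EE$ be a sufficiently saturated expansion of an infinite field $E$ with equational theory, and fix $n$ and $s$. Every $\emptyset$-definable set $R\subset E^n$ is a Boolean combination of $\emptyset$-definable sets $R'\subset E^n$ with the following property.

Suppose that $X_i$ in $E^{(n+1)\times s}$ and $Y_j$ in $E^s$ satisfy $X_iY_j\in E^\times\cdot(1,z_{ij})$ for all $i\le j$ in $\N$. If $z_{ij}$ lies in $R'$ for all $i<j$, then $z_{ii}$ lies in $R'$ for some $i$.
\end{prop}

\begin{proof}
Set $r=s+n+1$. The group $G=E^\times\times\GL_r(E)$ acts on $E^{(n+1)\times r}\times E^r$ by
\[(t,g)\cdot(X,Y)=(tXg^{-1},gY).\]
For $z$ in $E^n$, let $O_z$ be the set of all $(X,Y)$ such that $X$ has rank $n+1$ and $XY\in E^\times\cdot(1,z)$.

\medskip\noindent\textbf{Claim.} The set $O_z$ is a single $G$-orbit.

\smallskip\noindent\emph{Proof of Claim.} It is clearly $G$-invariant. Given $(X,Y)$ in $O_z$, a change of basis makes $X=(I\mid0)$. Then $Y=(w,w')$, with $w=\tau(1,z)$ for some $\tau\ne0$. Choose a matrix $A$ with $Aw=-w'$. The element $g=\left(\begin{smallmatrix}I&0\\A&I\end{smallmatrix}\right)$ fixes $X$ and maps $Y$ to $(w,0)$. Finally, applying $(\tau^{-1},\tau^{-1}I)$, we arrive at the point
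\[o_z=\bigl((I\mid0),(1,z,0)\bigr).\]
This proves the Claim.

\medskip
Let $\rho(X;Y)$ state that $(X,Y)$ lies in $O_z$ for some $z$ in $R$. Write $\rho$ as a Boolean combination of equations $\varepsilon_1(X;Y),\dots,\varepsilon_k(X;Y)$. By Fact \ref{F:generic}, the generic type of $E\times E^{r\times r}$ concentrates on $G$ and is invariant under right multiplication by $G$. Define
\[R_l=\{z\in E^n\mid\;\models\varepsilon_l(h\cdot o_z)\text{ for $h$ in $G$ generic over $z$}\}.\]
This set is $\emptyset$-definable, because the generic type is. The point $h\cdot o_z$ satisfies $\rho$ exactly when $z$ lies in $R$. So $R$ is a Boolean combination of the $R_l$. By the Claim and right invariance, for every $(X,Y)$ in $O_z$ and every $h$ generic over $(X,Y)$,
\begin{equation}\label{E:orbit}
z\in R_l\iff\;\models\varepsilon_l\bigl(h\cdot(X,Y)\bigr).
\end{equation}

Now let $X_i$ and $Y_j$ be as in the statement. Set $\widehat X_i=(X_i\mid I_{n+1})$ and $\widehat Y_j=(Y_j,0)$. Then $(\widehat X_i,\widehat Y_j)$ lies in $O_{z_{ij}}$ for $i\le j$. Choose one element $(t,g)$ generic over all the $X_i$ and $Y_j$. By \eqref{E:orbit}, for $i\le j$,
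\[z_{ij}\in R_l\iff\;\models\varepsilon_l(t\widehat X_ig^{-1};g\widehat Y_j).\]
The first argument depends only on $i$ and the second only on $j$. Thus Fact \ref{F:eq}(b) shows that $R_l$ has the required property.
\end{proof}

\begin{theorem}\label{T:qf}
Let $K$ be a field with a family of infinite subfields. Consider an expansion of the ring $K$ by the $\lambda$-functions of these subfields and by any collection of the following:
\begin{enumerate}[(a)]
\item constant symbols and derivations of $K$;
\item field embeddings $\sigma:E\to K$, with $E$ in the family, extended by $0$ outside $E$;
\item for $E$ in the family, predicates for all $\emptyset$-definable relations of an expansion $\EE$ of the field $E$ whose theory is equational.
\end{enumerate}
In the theory of this expansion, every quantifier-free formula is a Boolean combination of equations, for every partition of its variables.
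\end{theorem}

\begin{proof}
Pass to a monster model. By Lemma \ref{L:rank}, Corollary \ref{C:lambda} and induction, every term has finite rank. For $\sigma$ as in (b), we use here that $\sigma(t)=\sigma(\lambda_1(t;1))$. Hence all equalities between terms are constructible, by Lemma \ref{L:rank}(3).

Let $R\subset E^n$ be a relation as in (c), and let $t_1,\dots,t_n$ be terms. Set $f_k=\lambda_1(t_k;1)$ and $f=(f_1,\dots,f_n)$. Then $R(t_1,\dots,t_n)$ is equivalent to
\[\bigwedge_kt_k\doteq f_k\;\land\;R(f).\]
By Corollary \ref{C:lambda}(2), there are $s$ and $\Delta$ such that $f$ has a presentation of size $s$ over $E$ along every $\Delta$-steady sequence. For this $s$, write $R$ as a Boolean combination of sets $R'$ as in Proposition \ref{P:average}. Along a $\Delta$-steady sequence, $R'(f(a_0,b_1))$ implies $R'(f(a_0,b_0))$, by that proposition and indiscernibility. So each $R'(f)$ is constructible by Lemma \ref{L:steady}, and therefore so is $R(f)$.
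\end{proof}

In the following corollary, the first two cases are known (see \cite{MPZ}).

\begin{cor}
For $p>0$, the theories $\mathsf{SCF}_{p,e}$ of separably closed fields, $\mathsf{DCF}_p$ of differentially closed fields and $\mathsf{SDCF}_{p,\epsilon}$ of separably differentially closed fields are equational, for all $e$ and $\epsilon$ in $\N\cup\{\infty\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:qf} to the subfield $E=K^p$, to the inverse $\sigma:E\to K$ of the Frobenius map and, if present, to the derivation. The first theory eliminates quantifiers after adding the functions $\sigma\circ\lambda_n$ \cite{De88}, and the second after adding $\sigma$ \cite{Wo76}. The third does so after adding the differential $\lambda$-functions \cite[Theorem C]{IL}. These give the $p$-th roots of the coordinates of a constant with respect to the $p$-monomials of a $p$-independent tuple of constants. They are thus defined by quantifier-free cases from terms of our language. If a differential $p$-basis is named for this purpose, it can be removed again, since equationality is preserved under unnaming parameters \cite{Ju00}.
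\end{proof}

\section{Equationality of algebraically closed fields with a subfield}\label{S:acft}

From now on, $K$ is an algebraically closed field and $\EE$ is an expansion of an infinite subfield $E$. The language of the pair $(K,\EE)$ consists of the ring operations and predicates for all $\emptyset$-definable relations of $\EE$, including a predicate $P$ for $E$. We assume that $(K,\EE)$ is a monster model. Let $m_D(x)$ be the tuple of all monomials in $x$ of degree at most $D$.

The next lemma is a variant of \cite[Lemma 8.6]{MPZ}. The quantifier elimination which it implies is known \cite{HKR,DKN}. We include the short proofs.

\begin{lemma}\label{L:types}
Let $a$ and $a'$ be tuples in $K$ of the same length. Suppose that, for every $D$, some automorphism of $\EE$ maps $H(m_D(a))$ onto $H(m_D(a'))$. Then $a$ and $a'$ have the same type in $(K,\EE)$.
\end{lemma}

\begin{proof}
Choose $D$ such that the vanishing ideals of $a$ and $a'$ over $E$ are both generated in degree at most $D$. By (H1), the corresponding automorphism maps the first ideal onto the second. It therefore extends to an isomorphism $E(a)\to E(a')$ sending $a$ to $a'$. These two fields have the same finite transcendence degree over $E$, so $K$ has the same transcendence degree over both. Hence the isomorphism extends to an automorphism of $K$, which is an automorphism of the pair.
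\end{proof}

\begin{cor}\label{C:qe}
The theory of $(K,\EE)$ eliminates quantifiers after adding the $\lambda$-functions of $E$. Every $\emptyset$-definable subset of $E^n$ is $\emptyset$-definable in $\EE$.
\end{cor}

\begin{proof}
Suppose that $a$ and $a'$ satisfy the same quantifier-free formulae, and fix $D$. Linear independence over $E$ is expressed by the $\lambda$-functions. So we can choose one set of monomials which gives a maximal $E$-linearly independent subtuple of both $m_D(a)$ and $m_D(a')$. The coefficients of the remaining monomials are values of $\lambda$-functions, so they have the same type in $\EE$ for $a$ as for $a'$. An automorphism of $\EE$ matching these coefficients maps $\Ann(m_D(a))$ onto $\Ann(m_D(a'))$, and hence one hull onto the other. By Lemma \ref{L:types}, the tuples have the same type.

For $a$ in $E^n$, the hull $H(m_D(a))$ is the line spanned by $m_D(a)$. So the type of $a$ in $\EE$ determines its type in the pair. Both assertions follow by compactness.
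\end{proof}

\begin{theorem}\label{T:acft}
The theory of $(K,\EE)$ is equational if and only if the theory of $\EE$ is.
\end{theorem}

\begin{proof}
If $\EE$ is equational, then so is the pair, by Corollary \ref{C:qe} and Theorem \ref{T:qf}. Conversely, write a relation of $\EE$ as a Boolean combination of equations of the pair. Their restrictions to $E$ are $\emptyset$-definable in $\EE$, by Corollary \ref{C:qe}, and they inherit the chain condition.
\end{proof}

For instance, $\EE$ may be a separably closed field of any imperfection degree, or a differentially closed field of any characteristic. The extension $E\subset K$ need not be separable.

\section{Noetherianity of algebraically closed fields with a subfield}\label{S:noeth}

Following \cite{MPZn}, a theory is \emph{Noetherian} with respect to a family $\FF$ of partitioned formulae, closed under conjunctions and renaming of variables, if two conditions hold:
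\begin{itemize}
\item Every partitioned formula is equivalent to a Boolean combination of members of $\FF$.
\item In every model and for every tuple $x$, the instances $\phi(x,b)$ of members of $\FF$ satisfy the descending chain condition.
\end{itemize}
The finite unions of instances are then the closed sets of a Noetherian topology on each power of the universe \cite[Lemma 2.7]{PS84}. Noetherian theories are equational, and in particular stable.

\begin{definition}
For a theory of fields, we call such a family $\FF$ \emph{polynomial} if all polynomial maps, with arbitrary coefficients, are continuous for these topologies.
\end{definition}

The Zariski topology in $\mathsf{ACF}_p$ and the Kolchin topology in $\mathsf{DCF}_0$ come from polynomial families.

Assume now that $\EE$ is Noetherian with respect to a polynomial family. Closed subsets of $E^m$ refer to this family. Given a tuple $q$ in $\Z[x,y]^n$ and a closed set $Z\subset(E^n)^k$ which is $\emptyset$-definable in $\EE$, consider the formula
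\[\chi_{q,Z}(x;y)\;=\;\text{``}\,H(q(x,y))^k\subset Z\,\text{''}.\]
Let $\GG$ be the family of all finite conjunctions of such formulae, in any partition of their variables.

\begin{lemma}\label{L:generate}
Every formula of the pair $(K,\EE)$ is equivalent to a Boolean combination of members of $\GG$.
\end{lemma}

\begin{proof}
The smallest closed set in the generic type of $E^m$ is invariant under translations, since these are homeomorphisms which fix that type. So this set is $E^m$.

Let $H$ be a subspace of $E^n$, choose a linear bijection $L:E^m\to H^n$, and let $g$ be generic in $E^m$ over $L$. The $n$ components of $u=L(g)$ span $H$. For a $\emptyset$-definable closed set $Z$, the preimage $L^{-1}(Z)$ is closed, so by the first paragraph
\[u\in Z\iff H^n\subset Z.\]
Every $\emptyset$-definable set in $\EE$ is a Boolean combination of $\emptyset$-definable closed sets. Hence the type of $u$ in $\EE$ is determined by the sets $Z$ which contain $H^n$.

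Suppose now that $a$ and $a'$ satisfy the same formulae of $\GG$. By the above, the hulls $H(m_D(a))$ and $H(m_D(a'))$ have spanning tuples of the same type in $\EE$, for every $D$. So $a$ and $a'$ have the same type, by Lemma \ref{L:types}. The result follows by compactness.
\end{proof}

To prove the chain condition, we follow the strategy of \cite{MPZn}: in each type over a model, we look for one formula which implies all the closed formulae of the type.

\begin{prop}\label{P:minimal}
Let $M=(K_0,\EE_0)$ be a small elementary substructure of $(K,\EE)$, and let $a$ be a tuple in $K$. There is a formula $\theta(x)$ in $\tp(a/M)$ which implies every instance $\chi_{q,Z}(x,b)$ in $\tp(a/M)$.
\end{prop}

\begin{proof}
Denote by $E_0$ the field underlying $\EE_0$. By elementarity, $K_0$ and $E$ are linearly disjoint over $E_0$. Let $F$ be their compositum, and let $g_1,\dots,g_t$ be a monic Gr\"obner basis of the vanishing ideal of $a$ in $F[X]$. Call a monomial $X^\nu$ \emph{standard} if it is not divisible by the leading monomial of any $g_l$. The values $a^\nu$ of the standard monomials are linearly independent over $F$.

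There are a finite tuple $e$ in $E$ and polynomials $G_l(X,z)$ and $D(z)$ over $K_0$ such that $D(e)\ne0$ and $g_l=G_l(X,e)/D(e)$. Thus the coefficients of the $g_l$ lie in the ring $A=K_0[e,D(e)^{-1}]$. Let $V$ be the Zariski locus of $e$ over $K_0$. Let $C$ be the smallest closed set which contains $e$ and is definable in $\EE$ over $E_0$. It exists by the chain condition. Set
\[\theta(x)\;=\;\exists z\in P\;\Bigl(z\in C\;\land\;z\in V\;\land\;D(z)\ne0\;\land\;\bigwedge_lG_l(x,z)\doteq0\Bigr).\]
This formula belongs to $\tp(a/M)$. Suppose that $a'$ satisfies it, with witness $e'$. Then $e\mapsto e'$ defines a homomorphism $\pi:A\to K$ of $K_0$-algebras, and each $\pi(g_l)$ vanishes at $a'$.

Let $\chi_{q,Z}(x,b)$ belong to $\tp(a/M)$, with $Z\subset(E^n)^k$. Since the $g_l$ are monic, we can divide the coordinates of $q(X,b)$ by them inside $A[X]$. We obtain finitely many vectors $r_\nu$ in $A^n$, indexed by standard monomials, with
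\[q(X,b)\equiv\sum_\nu r_\nu X^\nu\pmod{(g_1,\dots,g_t)A[X]}.\]
Clearing denominators, write
\[D(e)^hr_\nu=\sum_\mu\gamma_\mu\,p_{\nu\mu}(e),\]
where the $\gamma_\mu$ in $K_0$ are linearly independent over $E_0$ and each $p_{\nu\mu}$ lies in $E_0[z]^n$. Evaluate the congruence at $a$, and its image under $\pi$ at $a'$. This gives
\[D(e)^hq(a,b)=\sum_{\nu,\mu}\gamma_\mu a^\nu\,p_{\nu\mu}(e),\qquad D(e')^hq(a',b)=\sum_{\nu,\mu}\gamma_\mu(a')^\nu\,p_{\nu\mu}(e').\]

For $z$ in $E^{|e|}$, let $S(z)$ be the $E$-span of the vectors $p_{\nu\mu}(z)$. The $\gamma_\mu$ are elements of $F$ which are linearly independent over $E$, and the $a^\nu$ are linearly independent over $F$. So the products $\gamma_\mu a^\nu$ are linearly independent over $E$. Therefore
\[H(q(a,b))=S(e)\qquad\text{and}\qquad H(q(a',b))\subset S(e').\]
The set $C'=\{z\mid S(z)^k\subset Z\}$ is definable in $\EE$ over $E_0$. It is also closed, since it is an intersection of preimages of $Z$ under polynomial maps, one for each choice of $k$ linear combinations of the $p_{\nu\mu}$. As $C'$ contains $e$, it contains $C$ and hence $e'$. Thus $H(q(a',b))^k\subset Z$, that is, $\chi_{q,Z}(a',b)$ holds.
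\end{proof}

\begin{theorem}\label{T:noeth}
If $\EE$ is Noetherian with respect to a polynomial family, then so is $(K,\EE)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:generate}, the family $\GG$ generates all formulae. Suppose that $C_0\supsetneq C_1\supsetneq\dotsb$ are instances of members of $\GG$. Choose a small model $M$ containing their parameters, and tuples $c_i$ in $M$ lying in $C_i\setminus C_{i+1}$. Let $p$ be the limit of the types $\tp(c_i/M)$ along a non-principal ultrafilter on $\N$. Every $C_i$ belongs to $p$. By Proposition \ref{P:minimal}, some formula $\theta$ in $p$ implies all the $C_i$. But $\theta$ holds for some $c_i$, which does not lie in $C_{i+1}$. This contradiction proves the chain condition.

Finally, substituting polynomials over $K$ for $x$ in $\chi_{q,Z}(x,b)$ gives an instance of some $\chi_{q',Z}$, with the coefficients as additional parameters. So $\GG$ is polynomial.
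\end{proof}

\begin{cor}
Let $E_1\subset E_2\subset\dots\subset E_r$ be algebraically closed fields of any characteristic. The field $E_r$ with predicates for $E_1,\dots,E_{r-1}$ has a Noetherian theory. In characteristic $0$, this remains true if $E_1$ carries a derivation which makes it differentially closed.
\end{cor}

\begin{proof}
Start from the Zariski or the Kolchin topology on $E_1$, and apply Theorem \ref{T:noeth} $r-1$ times.
\end{proof}

For $r=2$ and no derivation, we recover the main theorem of \cite{MPZn}. Our methods do not settle the following.

\begin{question}
Does Theorem \ref{T:noeth} give a Noetherian pair without the assumption on polynomial maps? If $T$ is Noetherian and does not have the finite cover property, is $T_P$ Noetherian?
\end{question}

\end{document}
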